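# The Complexity of $L_1$ Shortest Paths above a Polyhedral Terrain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a polyhedral terrain with $n$ vertices and two points $s$ and $t$ on or above it, we consider computing an $L_1$ shortest $s$-$t$ path that never goes below the terrain. The best known exact algorithm, given by Mitchell and Sharir in 2004, takes $O(n^3\log n)$ time. We show that the exponent 3 is optimal under the Formula-SAT hypothesis. An $O(n^{3-\epsilon})$ time algorithm would decide the satisfiability of Boolean formulas with $N$ variables and size $2^{\delta N}$ in $O(2^{(1-\delta)N})$ time, for some $\delta>0$.

We also identify the source of the cubic cost. Let $r$ be the largest number of times that the contours at one height change their horizontal or vertical direction. We give an $O(nr^2\log r\log n)$ time algorithm, which is near-linear for small $r$ however detailed the contours are. Under the same hypothesis, the exponent of this bound is optimal whenever $r=\Theta(n^\alpha)$ with $0<\alpha\le 1$.

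## 1 Introduction

Let $T$ be a *polyhedral terrain* with $n$ vertices, i.e., a continuous function on an axis-parallel rectangle $D$ that is affine on each triangle of an $n$-vertex triangulation of $D$. A point $(x,y,z)$ is *above* $T$ if $(x,y)\in D$ and $z\ge T(x,y)$. The *length* of a path is its $L_1$ length. Given two points $s$ and $t$ above $T$, we want a shortest $s$-$t$ path that stays above $T$. We assume that the vertical projections $s'$ and $t'$ of $s$ and $t$ are interior to $D$.

For a height $h$, the *slice* $F(h)=\{q\in D: T(q)\le h\}$ is a polygonal domain. Orient its boundary so that $F(h)$ is on the left. The *type* of a boundary edge is the pair $(\operatorname{sgn}\Delta x,\operatorname{sgn}\Delta y)$, and a *turn vertex* is a boundary vertex whose two edges have different types. If no contour edge is axis-parallel, the turn vertices in the interior of $D$ are the local extrema of $x$ and $y$ along the contours.

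A height is *regular* if no vertex of $T$ has that height. We denote by $r$ the maximum number of turn vertices of $F(h)$ over all regular $h$. Thus $4\le r=O(n)$, and $r$ may be constant even when the slices have $\Theta(n)$ vertices.

### 1.1 Previous Work

Mitchell and Sharir [13] showed that some shortest path climbs vertically from $s$ to a height $h$, follows a shortest path in $F(h)$, and descends vertically to $t$. They find the best height in $O(n^3\log n)$ time. This is the cost of solving $O(n^2)$ planar problems in $O(n\log n)$ time each [12]. Zarrabi-Zadeh [18] later gave a $(1+\epsilon)$-approximation algorithm that runs in near-linear time for fixed $\epsilon$. To our knowledge, the exact bound has not been improved, and no lower bound, conditional or otherwise, ruled out a near-linear exact algorithm.

### 1.2 Our Results

We determine the exponent of the problem, assuming the following hypothesis (see [1,2]). A *formula* is a binary tree of AND and OR gates whose leaves are literals or constants. Its *size* is its number of leaves.

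**Formula-SAT hypothesis.** There is no $\delta>0$ such that the satisfiability of formulas with $N$ variables and size at most $2^{\delta N}$ can be decided in $O(2^{(1-\delta)N})$ time.

First, we prove that this hypothesis excludes an $O(n^{3-\epsilon})$ time algorithm for every $\epsilon>0$, even for coordinates of $O(\log n)$ bits. The reduction also shows that a deterministic algorithm with running time $O(n^3/2^{c\sqrt{\log n}})$, for a certain constant $c$, would imply that $\mathsf{E}^{\mathsf{NP}}$ does not have polynomial-size formulas.

Second, we give an unconditional $O(nr^2\log r\log n)$ time algorithm. It is faster than that of [13] whenever $r=o(n/\sqrt{\log n})$, and it needs no general position assumption.

Third, the two bounds match over the whole range of $r$, as the table shows. The upper bounds are for the real RAM. The lower bounds are for the word RAM and are conditional on the hypothesis.

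| Terrains | Upper bound | Excluded for every $\epsilon>0$ |
|---|---|---|
| All | $O(n^3\log n)$ [13] | $O(n^{3-\epsilon})$ (Theorem 3) |
| $r=O(n^\alpha)$, $0<\alpha<1$ | $O(n^{1+2\alpha}\log^2 n)$ (Theorem 1) | $O(n^{1+2\alpha-\epsilon})$ (Theorem 3) |
| $r=O(1)$ | $O(n\log n)$ (Theorem 1) | |

The choice of hypothesis matters, because the Strong Exponential Time Hypothesis and the 3SUM, APSP, and Hyperclique hypotheses were refuted in 2026 (see [3,10]). The new satisfiability algorithms described there are for CNF formulas of bounded width. As far as we know, they do not extend to arbitrary formulas of size $2^{\delta N}$, which are still used as a source of hardness [19].

### 1.3 Other Related Work

Shortest paths among general polyhedral obstacles in three dimensions are NP-hard to compute [5]. If the path must stay *on* a polyhedral surface, an $L_1$ shortest path can be found in $O(n^2\log^4 n)$ time [8]. In the plane, several $L_1$ algorithms have running times governed by the number of holes [7,15] or of extreme edges [17]. Our parameter $r$ is analogous to the latter.

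In the parametric shortest path problem, the edge weights of a graph are affine functions of a parameter. Carstensen [6] showed that the distance can have $n^{\Omega(\log n)}$ breakpoints. Mulmuley and Shah [14] simplified her construction, and Gajjar and Radhakrishnan [11] made it planar.

### 1.4 Our Techniques

For the algorithm, we show that only $O(nr)$ heights need to be examined. At each of them we search a graph of size $O(r\log r)$ without constructing the slice. The graph adapts the reduced graph of Wang [15] for rectilinear domains, from which we take the notions of open and closed corridors, canals, and backbone points. It uses the cut-lines of Clarkson, Kapoor, and Vaidya [9].

For the cubic lower bound, the flying height encodes two thirds of the variables, and the route encodes the rest. We need a small planar graph whose shortest path reads the digits of the height. The recursion that builds it follows the idea in [6,11,14] of undoing a displacement by a mirrored copy of a subgraph. We present it as a register program, in the spirit of Ben-Or and Cleve [4], so that its cost is known exactly.

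This cost is concave in the height, so by itself it would make an extreme height optimal. We show that it is the sum of a function of the low-order digits and a function that is affine once the high-order digits are fixed. This lets us cancel it at about $nr$ different heights using only $O(n)$ vertices.

Section 2 contains preliminaries. Section 3 presents the algorithm, and Section 4 the lower bound.

## 2 Preliminaries

A planar path is *monotone* if it is monotone in both coordinates. Its length is then the $L_1$ distance between its ends.

Let $L(h)$ be the length of a shortest $s'$-$t'$ path in $F(h)$, or $\infty$ if there is none. Let $h_0=\max\{z(s),z(t)\}$ and $\Phi(h)=2h+L(h)$. The reduction to slices in the next lemma is due to Mitchell and Sharir [13].

**Lemma 1.** *The function $L$ is right-continuous, and $\Phi$ has a smallest minimizer $h^*$ on $[h_0,\infty)$. A shortest $s$-$t$ path above $T$ has length $\Phi(h^*)-z(s)-z(t)$.*

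**Proof.** The slices grow with $h$, so $L$ is non-increasing. Suppose $h_i\downarrow h$ and $\lim L(h_i)<\infty$. By the Arzelà–Ascoli theorem, a subsequence of the shortest paths converges to a path in $\bigcap_i F(h_i)=F(h)$ of length at most $\lim L(h_i)$. Hence $L$ is right-continuous and $\Phi$ is lower semicontinuous. Since $\Phi$ is eventually finite and tends to infinity, $h^*$ exists.

A path above $T$ with maximum height $h$ projects into $F(h)$, and its vertical variation is at least $2h-z(s)-z(t)$. So its length is at least $\Phi(h)-z(s)-z(t)$. Climbing to height $h$, crossing $F(h)$, and descending attains this bound. ∎

For regular $h$, the boundary of $F(h)$ consists of disjoint simple polygons. Its vertices are the points where edges of $T$ reach height $h$, together with the vertices of $T$ on $\partial D$ that are lower than $h$. We regard them as $O(n)$ *moving points*. Each exists during an interval of heights, its *lifetime*, and its coordinates are affine in $h$.

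The contour inside a triangle has a fixed direction. Hence a moving point is a turn vertex either throughout its lifetime or never. The turn vertices cut $\partial F(h)$ into at most $r$ monotone *chains*. We call the turn vertices, $s'$, and $t'$ the *special points*.

## 3 The Improved Algorithm

### 3.1 The Critical Heights

A height $h\ge h_0$ is *critical* if one of the following holds:

- $h=h_0$ or $h$ is not regular;
- two special points have the same $x$-coordinate, or the same $y$-coordinate, at height $h$, although these coordinates are different affine functions.

Charge each pair of special points with overlapping lifetimes to one that appears last. Each point is charged $O(r)$ times, and each pair yields at most two heights. So there are $O(nr)$ critical heights, and they can be listed in sorted order in $O(nr\log n)$ time.

**Lemma 2.** *The height $h^*$ is critical.*

**Proof.** Suppose not. Then $h^*$ is regular and $h^*>h_0$, so $s'$ and $t'$ are interior to $F(h^*)$. Among the shortest $s'$-$t'$ paths in $F(h^*)$, let $\pi$ have minimum Euclidean length. A straight shortcut never increases the $L_1$ length, so $\pi$ is locally shortest in the Euclidean sense. Hence $\pi$ is a simple polygonal path that bends only at vertices of $F(h^*)$. At each bend, the complement of $F(h^*)$ lies locally inside the convex angle formed by $\pi$.

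Subdivide $\pi$ at all vertices of $F(h^*)$ on it, obtaining $s'=v_0,\dots,v_k=t'$. Each segment $v_{i-1}v_i$ is a boundary edge or meets the boundary at most at its ends. Therefore, for $h$ near $h^*$, the path $\pi(h)$ through the moving points $v_i(h)$ lies in $F(h)$.

We claim that the length of $\pi(h)$ is affine near $h^*$. It is a sum of absolute values of affine coordinate differences, so it suffices to show that a difference that vanishes at $h^*$ vanishes identically.

Consider a maximal horizontal segment of $\pi$ and a vertex $v_i\notin\{s',t'\}$ on it. Near $v_i$, the complement of $F(h^*)$ is a single wedge. This wedge lies on one side of the horizontal line through $v_i$, whether $\pi$ passes straight through $v_i$ or bends there. So the two boundary edges at $v_i$ are neither both upward nor both downward. Thus $v_i$ is a turn vertex or lies on a horizontal chain, and such a chain stays horizontal and ends at turn vertices.

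It follows that every vertex on the segment has the same $y$-coordinate function as some special point. These functions agree at $h^*$, which is not critical, so they are identical. Vertical segments are symmetric, and the claim follows.

Near $h^*$, the function $\Phi$ is therefore bounded above by an affine function that agrees with it at $h^*$. Since $h^*$ is an interior minimizer, this affine function is constant. Then slightly smaller heights are minimizers too, a contradiction. ∎

### 3.2 A Reduced Graph for One Slice

Fix a regular height $h\ge h_0$. The *chord* of a special point is the maximal horizontal segment in $F(h)$ that contains it, possibly a single point. Every horizontal chain lies on a chord. Every other chain is strictly monotone in $y$ and ends on chords. So, as in a trapezoidal decomposition with chains in place of segments, the chords cut $F(h)$ into $O(r)$ *corridors*
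$$\{(x,y): y_0\le y\le y_1,\ \ell(y)\le x\le \rho(y)\},$$
where $\ell$ and $\rho$ are monotone. The bottom and top sides of a corridor are its *doors*, and each lies on a chord. Let $I_0$ and $I_1$ be their $x$-ranges.

If $J=I_0\cap I_1$ is nonempty, the corridor is *open*. By monotonicity it contains the rectangle $J\times[y_0,y_1]$, called its *canal*. The corners of the canal are *backbone points*.

Otherwise the corridor is *closed*. Suppose $\rho(y_0)<\ell(y_1)$, the other case being symmetric. Then $\ell$ and $\rho$ are non-decreasing. The points $(\rho(y_0),y_0)$ and $(\ell(y_1),y_1)$ are backbone points. They are joined inside the corridor by the monotone *corridor path* $x=\max\{\ell(y),\rho(y_0)\}$.

Let $\mathcal B$ consist of $s'$, $t'$, and all backbone points. It has $O(r)$ points, each on a chord. Let $\hat F\subseteq F(h)$ be the union of all chords and canals.

We define a graph $G$ by the following recursion, starting with $V=\mathcal B$.

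1. Draw the vertical *cut-line* through a point of $V$ with median $x$-coordinate.
2. If the chord containing a point of $V$ meets the cut-line, join the point to a *Steiner point* at the intersection.
3. Join two consecutive Steiner points on the cut-line if the segment between them lies in $\hat F$.
4. Recurse on the points of $V$ strictly to the left of the cut-line, and on those strictly to the right.

Finally, join the two backbone points of each closed corridor. The weight of an edge is the $L_1$ distance between its ends. The graph has $O(r\log r)$ vertices and edges.

**Observation 1.** *If the axis-parallel rectangle spanned by $a,b\in\mathcal B$ lies in $\hat F$, then $G$ has an $a$-$b$ path of length $\|a-b\|_1$.*

Indeed, follow the recursion on the set containing $a$ and $b$ until a cut-line meets the rectangle. Both points have Steiner points on this line, and the segment between them lies in $\hat F$.

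**Lemma 3.** *The distance from $s'$ to $t'$ in $G$ is $L(h)$.*

**Proof.** Every edge of $G$ corresponds to a path of the same length in $F(h)$, so the distance is at least $L(h)$.

Conversely, take a polygonal shortest path in $F(h)$ and cut it where it meets chords. Each piece that is not on a chord lies in a corridor and ends on its doors. If both ends are on one door, replace the piece by a segment of that door. Otherwise, let its ends have $x$-coordinates $x\in I_0$ and $x'\in I_1$.

If the corridor is open, then $I_0$, $I_1$, and the interval between $x$ and $x'$ pairwise intersect, so they have a common point. We walk along one door to that coordinate, cross the canal vertically, and walk along the other door. If the corridor is closed, we use the doors and the corridor path. Both replacements are monotone, so the path remains shortest.

The corridor paths are edges of $G$. Removing them leaves subpaths between points $a,b\in\mathcal B$ that move along chords and cross canals vertically. Suppose such a subpath crosses canals with $x$-ranges $J_1,\dots,J_k$ at coordinates $x'_1,\dots,x'_k$. Put $x_0=x'_0=x(a)$, and let $x_i$ be the point of $J_i$ nearest to $x_{i-1}$. Then
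$$|x_{i-1}-x_i|+|x_i-x'_i|=|x_{i-1}-x'_i|\le |x_{i-1}-x'_{i-1}|+|x'_{i-1}-x'_i|.$$
Summing over $i$ and using $|x_k-x(b)|\le |x_k-x'_k|+|x'_k-x(b)|$ shows that crossing at $x_1,\dots,x_k$ is no longer.

After this change, every horizontal move ends at a corner of a canal or at $b$. So the subpath splits into parts between points of $\mathcal B$, each of which crosses some canals vertically and then moves along a chord. The vertical motion in a part does not reverse, because the path is shortest.

It remains to show that the ends $a,b$ of such a part are joined in $G$ by a path of length $\|a-b\|_1$. We use induction on the number $k$ of canals crossed. Assume that the part goes up and then right, and let $\xi$ be the smallest right endpoint of $J_1,\dots,J_k$. If $k=0$ or $\xi\ge x(b)$, Observation 1 applies. Otherwise, let $a'$ be the upper right corner of a canal attaining $\xi$. Observation 1 applies to $a$ and $a'$. From $a'$ we can go up through the remaining canals and then right to $b$, so induction applies to $a'$ and $b$. The two lengths sum to $\|a-b\|_1$. ∎

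### 3.3 Computing a Shortest Path

We sweep $h$ upward and keep the edges of each chain in a balanced search tree. An edge of $\partial F(h)$ comes from a triangle of $T$ or from an edge of $T$ on $\partial D$. Two edges are consecutive in a chain exactly during the lifetime of a moving point that joins them and is not a turn vertex. So the entire sweep performs $O(n)$ splits and concatenations, in $O(n\log n)$ time. The point of a chain with a given $y$-coordinate can be found in $O(\log n)$ time.

At a given regular height, a plane sweep over the special points finds the chords and corridors with $O(r\log r)$ such searches. To build $G$, we must decide whether the segment between two consecutive Steiner points lies in $\hat F$. An upward ray leaves $\hat F$ at its first point that is on a chord but not on the bottom side of a canal. These points form $O(r)$ horizontal intervals, so each test is a vertical ray shooting query and takes $O(\log r)$ time. Building $G$ and running Dijkstra's algorithm thus take $O(r\log r\log n)$ time in total.

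For each critical height $c$, we run this procedure at the symbolic height $c+\varepsilon$, where $\varepsilon>0$ is infinitesimal. All coordinates and distances that it computes are affine in $h$, because boundary edges have fixed directions. We compare them by their values at $c$ and break ties by their slopes. By Lemma 1, setting $\varepsilon=0$ in the result gives $L(c)$.

By Lemma 2, the best critical height is optimal. For that height, we expand the corridor paths by walking along the chains and let $\varepsilon\to0$ to obtain the path itself. We have proved the following.

**Theorem 1.** *An $L_1$ shortest $s$-$t$ path above $T$ can be computed in $O(nr^2\log r\log n)$ time.*

## 4 The Lower Bound

Let $\varphi$ be a formula of size $S$ with $N=bd+m$ variables, where $b,d\ge1$ and $m\ge 0$ are integers. Fix an integer $d'$ with $1\le d'\le d$, and put
$$B=2^b,\qquad K=B^d,\qquad P=B^{d'},\qquad \Lambda=5^dB.$$
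The bits of an integer $\lambda\in[0,K-1]$ assign values to the first $bd$ variables. We call $\lambda$ *good* if this assignment extends to a satisfying one. A *block* is a set of integers of the form $\{qP,\dots,qP+P-1\}$.

Write $\lambda=\sum_{k=1}^d\lambda_ku_k$, where $u_k=B^{d-k}$ and $0\le\lambda_k<B$. Let $p_k=\sum_{i<k}\lambda_iu_i$, and define
$$\mu_k(\lambda)=\sum_{j=1}^{\lambda_k}\bigl(2ju_k-1-2(\lambda-p_k)\bigr).$$

### 4.1 Reading the Digits

A *program* is a sequence of instructions acting on one integer register $v$. There are two kinds of instructions.

- $\mathrm{Step}(\tau,w)$, where $\tau=\pm1$ and $w$ is an affine function of $\lambda$ with integer coefficients. We may *skip* it at no cost, or *take* it, which adds $\tau$ to $v$ and costs $w(\lambda)$.
- $\mathrm{Pay}(\psi)$, where $\psi:\mathbb Z\to\mathbb Z$. It costs $\psi(v)$ and does not change $v$.

A *run* is a choice of the steps to take. We write $|A|$ for the number of instructions of a program $A$, and $M\cdot A$ for $A$ with all costs multiplied by $M$.

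**Lemma 4.** *For $1\le k\le d$ there are programs $A_k^{+}$ and $A_k^{-}$, each with $5^{k-1}B-1$ instructions, and an integer linear combination $c_k$ of $\mu_1,\dots,\mu_k$, with the following property. Let $\lambda\in[0,K-1]$ be an integer, and start $A_k^\tau$ with a value $v$ such that $|v|+|A_k^\tau|\le\Lambda$. Then the minimum cost of a run is $c_k(\lambda)$, and every run of that cost ends with the value $v+\tau\lambda_k$.*

**Proof.** We use induction on $k$. Let $M=13K\Lambda^2$. For $\omega=\pm1$, let $Y^\omega$ be the concatenation, for $i=1,\dots,k-1$, of
$$\mathrm{Pay}(-\omega u_iv^2);\quad M\cdot A_i^{+};\quad \mathrm{Pay}(\omega u_iv^2);\quad M\cdot A_i^{-}.$$
The program $A_k^\tau$ is
$$Y^{-\tau};\quad \mathrm{Step}(\tau,\ 2ju_k-1-2\lambda)\ \text{ for } j=1,\dots,B-1;\quad Y^{\tau}.$$
Its length satisfies $|A_k^\tau|+1=B+4\sum_{i<k}(|A_i^+|+1)=5^{k-1}B$.

We refer to the copies of $M\cdot A_i^\pm$ as *calls*, and to the other instructions as *direct*. An instruction changes the register by at most one. So in every run the register stays in $[-\Lambda,\Lambda]$, and the induction hypothesis applies to every call. The total cost of the direct instructions has absolute value at most
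$$4\Lambda^2\sum_{i<k}u_i+2KB\le 6K\Lambda^2.$$
The minimum cost of a call does not depend on its starting value, and a call that misses its minimum costs at least $M>12K\Lambda^2$ more. Hence in a cheapest run every call has minimum cost.

In such a run, $Y^\omega$ restores its starting value $v$, and its direct instructions cost
$$\omega\sum_{i<k}u_i\bigl((v+\lambda_i)^2-v^2\bigr)=\omega\Bigl(2vp_k+\sum_{i<k}u_i\lambda_i^2\Bigr).$$
Let $J$ be the set of indices of the direct steps taken. Then $Y^{-\tau}$ starts with $v$ and $Y^\tau$ starts with $v+\tau|J|$, so their direct costs sum to $2|J|p_k$. The total direct cost is therefore
$$\sum_{j\in J}\bigl(2ju_k-1-2(\lambda-p_k)\bigr).$$
Since $\lambda_ku_k\le\lambda-p_k<(\lambda_k+1)u_k$, the $j$-th term is negative for $j\le\lambda_k$ and positive otherwise. The only optimal choice is $J=\{1,\dots,\lambda_k\}$. The lemma follows with $c_k=\mu_k+4M\sum_{i<k}c_i$. ∎

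### 4.2 A Planar Network for the Formula

A *network* is a plane graph whose vertices are integer points and whose edges are axis-parallel segments. It lies in a box whose lower left and upper right corners are vertices, called the *source* and the *sink*. Some edges of unit length are *weighted* by affine functions of $\lambda$ with integer coefficients. A *route* is a monotone source-sink path. We write $w_\pi(\lambda)$ for the total weight of a route $\pi$.

**Lemma 5.** *There are a network with $O(2^mS^2\Lambda^2)$ edges, and integer-valued functions $f$ on $\{0,\dots,K-1\}$ and $g$ on $\{0,\dots,P-1\}$, such that:*

1. *all routes have the same number $\kappa$ of weighted edges;*
2. *$f$ is affine on every block;*
3. *for every integer $\lambda\in[0,K-1]$, the quantity $\min_\pi w_\pi(\lambda)-f(\lambda)-g(\lambda\bmod P)$ is $0$ if $\lambda$ is good, and at least $1$ otherwise.*

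**Proof.** Consider a leaf that is a constant or a literal of one of the first $bd$ variables. Choose $\psi_1,\dots,\psi_d:\mathbb Z\to\{0,1\}$ so that the leaf is true under $\lambda$ exactly when $\psi_k(\lambda_k)=0$ for all $k$. Its program is
$$A_k^+;\quad \mathrm{Pay}(\psi_k);\quad A_k^-\qquad\text{for }k=1,\dots,d.$$
The number of instructions is the same for all leaves and is at most $\Lambda$. Let $c=2\sum_kc_k$. By Lemma 4, the cheapest run from value $0$ to value $0$ costs $c(\lambda)$ if the leaf is true, and at least $c(\lambda)+1$ otherwise.

Draw each run as a lattice path from the origin, with one unit edge per instruction. Go east for a taken step with $\tau=+1$ or a skipped step with $\tau=-1$, and go north in all other cases. At the point $(x,y)$, the register equals $x$ minus the number of instructions $\mathrm{Step}(-1,\cdot)$ among the first $x+y$. Thus a lattice edge determines the instruction, the register value, and the choice made, and we weight it by the corresponding cost. All runs from $0$ to $0$ end at the same point. Their edges form a network with $O(\Lambda^2)$ edges whose routes are exactly these runs.

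For an AND gate, translate the second network so that its source is the sink of the first. For an OR gate, place the box of the first network strictly above and to the left of the box of the second. Join the lower left corner of their bounding box to both sources, and both sinks to its upper right corner, by four unweighted edges.

Define the *rank* of a leaf to be one, that of an AND gate to be the sum of the ranks of its children, and that of an OR gate to be their maximum. At each OR gate of $\varphi$, equalize the ranks of the children by taking the AND of one child with constants *true*. The padded formula has at most $S^2$ leaves and some rank $\gamma\le S$. Substitute each of the $2^m$ assignments for the last $m$ variables, without simplifying. Take the OR of the resulting formulas and build its network.

Every route passes through exactly $\gamma$ leaf networks, which gives (1). By induction on the formula, $\min_\pi w_\pi(\lambda)$ is $\gamma c(\lambda)$ if $\lambda$ is good, and at least $\gamma c(\lambda)+1$ otherwise.

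Finally, $\gamma c$ is an integer linear combination of the $\mu_k$. If $k\le d-d'$, then $\lambda_k$ and $p_k$ are constant on each block, so $\mu_k$ is affine there. If $k>d-d'$, then $Bu_k$ divides $P$. In that case $\lambda-p_k=\lambda\bmod Bu_k$ and $\lambda_k$ depend only on $\lambda\bmod P$, and so does $\mu_k$. Let $f$ collect the terms of the first kind, and $g$ those of the second. ∎

### 4.3 Cancelling the Cost of Reading

From now on, $\lambda$ ranges over the real interval $[0,K-1]$. Extend $f$ and $\sigma(\lambda)=\lambda\bmod P$ from the integers by linear interpolation. On each unit interval $[qP-1,qP]$ between two blocks, let $\beta(\lambda)$ be the distance to the nearer endpoint, and let $\beta=0$ elsewhere. Each of $f$, $\sigma$, and $\beta$ has $O(K/P)$ affine pieces.

Let $W=1+\max g-\min g$. For $j\in\{0,\dots,P-1\}$ and a route $\pi$, define
$$E(\lambda,j,\pi)=w_\pi(\lambda)-f(\lambda)-g(j)+W|\sigma(\lambda)-j|+2WP\beta(\lambda).$$

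**Lemma 6.** *The minimum of $E$ is $0$ if $\varphi$ is satisfiable, and at least $1$ otherwise.*

**Proof.** Fix $j$ and $\pi$. Between consecutive integers of one block, $E$ is affine in $\lambda$. On a unit interval between two blocks, the function $W|\sigma-j|$ and the affine interpolation of its end values are both $WP$-Lipschitz. They agree at the ends, so they differ by at most $2WP\beta$. Hence on this interval $E$ is at least the interpolation of its own end values. The minimum is therefore attained at an integer $\lambda$.

At an integer $\lambda$, the choice of $W$ makes $j=\lambda\bmod P$ the minimizer of $W|\sigma(\lambda)-j|-g(j)$. Now apply Lemma 5(3). ∎

Distances in a slice can only decrease as the height grows, so we express $E$ through non-increasing functions. For an integer $C$, define the following *profiles*:
$$\begin{aligned}
a_0(\lambda)&=2W\sigma(\lambda)+C(K-\lambda),\\
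a_j(\lambda)&=2Wj+C(K-\lambda) &&(1\le j<P),\\
e_j(\lambda)&=C-Wj-g(j) &&(0\le j<P),\\
e_*(\lambda)&=-f(\lambda)-W\sigma(\lambda)+2WP\beta(\lambda)+C(K-\lambda).
\end{aligned}$$
A network edge of weight $w$ gets the profile $w(\lambda)+C(K-\lambda)$. Choose $C$ so large that every profile is at least $1$, and every profile other than the constants $e_j$ is strictly decreasing.

Let $\hat w_\pi$ be the sum of the profiles on a route $\pi$, and let $\Gamma=(\kappa+2)C$. Since $\sigma\ge0$ and $2\max\{\sigma,j\}=|\sigma-j|+\sigma+j$, we have
$$\max_{i\le j}a_i+e_j+e_*+\hat w_\pi=E(\lambda,j,\pi)+C+\Gamma(K-\lambda).\tag{1}$$

### 4.4 The Layout

We first build a terrain with vertical walls, called the *layout*. It consists of *tiles*. A tile $R$ is an axis-parallel segment or rectangle with a height function $z_R\ge 0$. Its *free part* at height $h\ge0$ is $R(h)=\{q\in R:z_R(q)\le h\}$. Everything outside the tiles is impassable. There are two kinds of tiles.

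- A *trench* is a segment of height $0$.
- A *ramp* is specified by a strictly decreasing *shoreline* function $\theta$ and a *top* $y_1\ge\theta(0)$. It is a rectangle $[x_0,x_1]\times[\theta(K-1),y_1]$ whose two lateral sides lie on trenches. Its height is $\Gamma\lambda$ on the line $y=\theta(\lambda)$, and $0$ for $y\ge\theta(0)$. At height $\Gamma\lambda$, its free part is the rectangle where $y\ge\theta(\lambda)$.

Let $Z$ be an even integer larger than ten times the sum of the values of all profiles at $\lambda=0$.

A *detour* with profile $w$ is installed on the trench from $(0,0)$ to $(Z,0)$ as follows. Remove the part with $Z/2<x<Z/2+1$. At the two loose ends, attach vertical trenches reaching $y=w(0)$. Between them, put a ramp with shoreline $w$ and top $w(0)$. If $w$ is constant, join their upper ends by a trench instead. At height $\Gamma\lambda$, traversing the modified trench costs exactly $Z+2w(\lambda)$. Detours on other trenches of length $Z$ are translated or rotated copies.

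The layout has four parts.

1. For $0\le i\le P$, the *lower trench* $i$ runs from $(iZ,0)$ to $(iZ,Z)$, and the *upper trench* $i$ runs from $(iZ,Z)$ to $(iZ,2Z)$.
2. For $0\le j<P$, *ramp* $j$ lies between the upper trenches $j$ and $j+1$, with shoreline $Z+a_j$ and top $2Z$. The lower trench $j+1$ carries a detour with profile $e_j$.
3. For $1\le i\le P$, a *bottom trench* runs from $(iZ,0)$ to $((i+1)Z,0)$. The last one carries a detour with profile $e_*$.
4. The network of Lemma 5 is scaled by $Z$ and placed with its source at $((P+1)Z,0)$. Its edges become trenches, and each weighted edge carries a detour with its profile.

Let $s'=(0,0)$, and let $t'$ be the sink. Both $s$ and $t$ have height $0$. The number of tiles is $U=O(P+2^mS^2\Lambda^2)$.

Each detour sits at the middle of an edge of the grid of spacing $Z$ and protrudes by less than $Z/10$. So it meets no other part of the layout. Since all profiles are at least $1$, a ramp meets only its two lateral trenches and, in part 2, the adjacent ramps. It shares a top corner with each of them. This gives the following.

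**Observation 2.** *The tiles have integer corners, and each tile meets $O(1)$ others. Two tiles that meet have a common point at which both have height $0$.*

Let $L_0(h)$ be the distance from $s'$ to $t'$ in $\bigcup_RR(h)$, and let
$$\Theta=\|t'\|_1+2Z+2C+2\Gamma K.$$

**Lemma 7.** *The minimum of $2h+L_0(h)$ over $h\ge0$ is $\Theta$ if $\varphi$ is satisfiable, and at least $\Theta+2$ otherwise.*

**Proof.** The free parts do not change beyond height $\Gamma(K-1)$. So we may assume $h=\Gamma\lambda$ with $\lambda\in[0,K-1]$.

A path from $s'$ first reaches the bottom trenches by descending some lower trench $j+1$. Before this descent it must cross the ramps $0,\dots,j$, and hence reach $y\ge Z+\max_{i\le j}a_i$. It thus has length at least $(j+2)Z+2\max_{i\le j}a_i$ on arrival at $((j+1)Z,Z)$. The descent costs $Z+2e_j$, and continuing to $(PZ,0)$ costs at least $(P-1-j)Z$. For every $j$, these bounds are attained by crossing the ramps along the line $y=Z+\max_{i\le j}a_i$. So the distance from $s'$ to $(PZ,0)$ is
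$$PZ+2Z+2\min_j\Bigl(\max_{i\le j}a_i+e_j\Bigr).$$

The path must then traverse the last bottom trench, at cost $Z+2e_*$, and the network. There, a route $\pi$ costs the $L_1$ distance from source to sink plus $2\hat w_\pi$, and $2\hat w_\pi<Z$. A non-monotone path of the network exceeds that distance by at least $2Z$. Therefore, by (1),
$$L_0(\Gamma\lambda)=\|t'\|_1+2Z+2C+2\Gamma(K-\lambda)+2\min_{j,\pi}E(\lambda,j,\pi).$$
Adding $2\Gamma\lambda$ and applying Lemma 6 completes the proof. ∎

### 4.5 From the Layout to a Terrain

We now replace the vertical walls by steep slopes. Let $D$ be a box containing the layout with a margin of $1$, and let $\eta=1/(4U)$. For a tile $R$ and a point $q$, let $q_R$ be the point of $R$ nearest to $q$. Define
$$T_R(q)=z_R(q_R)+\frac{\Theta}{\eta}\,\|q-q_R\|_1,\qquad T(q)=\min\Bigl\{\Theta,\ \min_RT_R(q)\Bigr\}.$$
The function $T$ is continuous and piecewise affine, and it vanishes at $s'$ and $t'$.

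**Lemma 8.** *A shortest $s$-$t$ path above $T$ has length at most $\Theta$ if $\varphi$ is satisfiable, and at least $\Theta+1$ otherwise.*

**Proof.** Since $F(h)\supseteq\bigcup_RR(h)$, we have $L\le L_0$. This proves the first claim. A path that reaches height $\Theta$ has length at least $2\Theta\ge\Theta+1$. By Lemmas 1 and 7, it remains to show that $L_0(h)\le L(h)+1$ for $0\le h<\Theta$.

Let $R^+=R(h)+[-\eta,\eta]^2$. These rectangles cover $F(h)$. Take a shortest $s'$-$t'$ path in $F(h)$, and let $R_1$ be a trench containing $s'$. Given $R_i$, let $q_i$ be the last point of the path in $R_i^+$. Unless the path ends there, choose $R_{i+1}$ so that $R_{i+1}^+$ contains $q_i$ and a later point of the path. No tile is chosen twice, so $q_k=t'$ for some $k\le U$. Let $R_{k+1}$ be a trench containing $t'$.

For $1\le i\le k$, we have $q_i\in R_i^+\cap R_{i+1}^+$. The tiles $R_i$ and $R_{i+1}$ have integer corners and $L_\infty$ distance at most $2\eta<1$, so they meet. By Observation 2, their free parts meet too. Since the free parts are axis-parallel boxes, there is a point $q'_i\in R_i(h)\cap R_{i+1}(h)$ with $\|q_i-q'_i\|_\infty\le\eta$. Each segment of the path $s',q'_1,\dots,q'_k,t'$ lies in one free part. The length of this path is at most $L(h)+4\eta k\le L(h)+1$. ∎

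**Lemma 9.** *The terrain $T$ has $O(U+K/P)$ vertices, and $r=O(U)$.*

**Proof.** We have $T_R<\Theta$ only within distance $\eta$ of $R$. So in the lower envelope, $T_R$ interacts only with the $O(1)$ tiles that meet $R$. Each $T_R$ has $O(1)$ affine pieces, except for the ramps with profiles $a_0$ and $e_*$. These have $O(K/P)$ pieces each and do not meet. The envelope thus has complexity $O(U+K/P)$, and so does a triangulation of it.

For $0<h<\Theta$, the slice $F(h)$ is the union of the sets $\{T_R\le h\}$. For a trench, this set is a convex polygon with $O(1)$ sides. For a ramp, consider the infinite strip bounded by the lines through its lateral sides. If $q$ is outside the strip, then $q_R$ lies on a lateral trench $R'$, and $T_R(q)\ge T_{R'}(q)$. Inside the strip, $T_R$ is a unimodal function of one coordinate, so its sublevel set is a rectangle.

Hence $F(h)$ is a union of $U$ convex polygons of constant size, each meeting $O(1)$ others. Its boundary changes direction $O(U)$ times. For $h>\Theta$ the slice is $D$, and for $h<0$ it is empty. ∎

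The coefficients in $A_k^\tau$ are at most $M^k$ in absolute value for register values in $[-\Lambda,\Lambda]$, and $\log M=O(N)$. All later integers can be chosen polynomial in $M^d$, $2^N$, and $S$. The proofs of Lemmas 4 and 5 give explicit formulas for $f$ and $g$, which are evaluated only $O(K/P+P)$ times. We summarize the reduction.

**Theorem 2.** *Given $\varphi$ and $b,d,d',m$, let $U^*=P+2^mS^2\Lambda^2$. In $(U^*+K/P)(N+\log S)^{O(1)}$ time, one can construct a terrain with $O(U^*+K/P)$ vertices and $r=O(U^*)$, two points $s$ and $t$ on it, and an integer $\Theta$, such that $\varphi$ is satisfiable if and only if some $s$-$t$ path above the terrain has length at most $\Theta$. All coordinates are rationals with $O(dN+\log S)$ bits.*

### 4.6 Choosing the Parameters

**Theorem 3.**

1. *Let $0<\alpha\le1$ and $\epsilon>0$. Suppose the length of an $L_1$ shortest path can be computed in $O(n^{1+2\alpha-\epsilon})$ time for terrains with at most $n$ vertices, $r=O(n^\alpha)$, and coordinates of $O(\log n)$ bits. Then the Formula-SAT hypothesis is false. In particular, the hypothesis excludes an $O(n^{3-\epsilon})$ time algorithm for general terrains.*
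2. *There is a constant $c$ with the following property. If the length can be computed in $O(n^3/2^{c\sqrt{\log n}})$ time for coordinates of $O(\log^{3/2}n)$ bits, then the satisfiability of formulas with $N$ variables and size at most $2^{\sqrt N}$ can be decided in $O(2^{N-\sqrt N})$ time.*

**Proof.** In both parts, we add unused variables so that their total number is $bd+m$.

For the first part, we may assume $\epsilon<2\alpha$. Let $\delta=\alpha\epsilon/72$ and $\nu=N/(1+2\alpha)$, and suppose $S\le2^{\delta N}$. Choose
$$b=\lceil\delta N\rceil,\qquad d'=\lceil\alpha\nu/b\rceil,\qquad d=d'+\lceil\nu/b\rceil,\qquad m=\lceil\alpha\nu\rceil.$$
Then $bd+m\ge N$ and $d=O(1)$. Moreover, $K/P=O(2^{\nu+\delta N})$ and $U^*=O(2^{\alpha\nu+4\delta N})$.

Let $n$ be a suitable constant times $2^{\nu+4\delta N/\alpha}$. The terrain of Theorem 2 has at most $n$ vertices, $r=O(n^\alpha)$, and coordinates of $O(\log n)$ bits. Since $\nu\ge N/3$, constructing it and running the algorithm take time
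$$O(n^{1+2\alpha-\epsilon})=O\bigl(2^{N-\epsilon\nu+12\delta N/\alpha}\bigr)=O\bigl(2^{(1-\epsilon/6)N}\bigr)=O\bigl(2^{(1-\delta)N}\bigr).$$

For the second part, choose $b=\lceil\sqrt N\rceil$, $d'=\lceil N/(3b)\rceil$, $d=2d'$, and $m=\lceil N/3\rceil$. For an absolute constant $c_0$, the terrain has at most $n=2^{N/3+c_0\sqrt N}$ vertices, and its coordinates have $O(N^{3/2})$ bits. The algorithm takes $O(2^{N+3c_0\sqrt N-c\sqrt{N/3}})$ time, so $c=\sqrt3\,(3c_0+1)$ suffices. ∎

**Remark.** Williams [16] showed that if the satisfiability of polynomial-size formulas can be decided deterministically in $2^N/N^{\omega(1)}$ time, then $\mathsf{E}^{\mathsf{NP}}$ does not have polynomial-size formulas (see also [2]). A deterministic algorithm as in the second part of Theorem 3 would therefore prove this circuit lower bound.

## References

1. A. Abboud and K. Bringmann. Tighter connections between Formula-SAT and shaving logs. In *Proc. ICALP*, 2018.
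2. A. Abboud, T.D. Hansen, V. Vassilevska Williams, and R. Williams. Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made. In *Proc. STOC*, 2016.
3. D. Aggarwal. Unpredictability in fine-grained complexity: The linear and quasilinear witness hypotheses. arXiv:2612.19657, 2026.
4. M. Ben-Or and R. Cleve. Computing algebraic formulas using a constant number of registers. *SIAM Journal on Computing*, 21, 1992.
5. J. Canny and J. Reif. New lower bound techniques for robot motion planning problems. In *Proc. FOCS*, 1987.
6. P.J. Carstensen. *The Complexity of Some Problems in Parametric Linear and Combinatorial Programming*. PhD thesis, University of Michigan, 1983.
7. D.Z. Chen and H. Wang. Computing $L_1$ shortest paths among polygonal obstacles in the plane. arXiv:1202.5715, 2012.
8. S.-W. Cheng and J. Jin. Shortest paths on polyhedral surfaces and terrains. In *Proc. STOC*, 2014.
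9. K. Clarkson, S. Kapoor, and P. Vaidya. Rectilinear shortest paths through polygonal obstacles in $O(n\log^2 n)$ time. In *Proc. SoCG*, pages 251–257, 1987.
10. N. Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880, 2026.
11. K. Gajjar and J. Radhakrishnan. Parametric shortest paths in planar graphs. In *Proc. FOCS*, 2019. arXiv:1811.05115.
12. J.S.B. Mitchell. $L_1$ shortest paths among polygonal obstacles in the plane. *Algorithmica*, 8:55–88, 1992.
13. J.S.B. Mitchell and M. Sharir. New results on shortest paths in three dimensions. In *Proc. SoCG*, pages 124–133, 2004.
14. K. Mulmuley and P. Shah. A lower bound for the shortest path problem. *Journal of Computer and System Sciences*, 63, 2001.
15. H. Wang. Bicriteria rectilinear shortest paths among rectilinear obstacles in the plane. arXiv:1703.04466, 2017.
16. R. Williams. Improving exhaustive search implies superpolynomial lower bounds. *SIAM Journal on Computing*, 42, 2013.
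17. Y.-F. Wu, P. Widmayer, M.D.F. Schlag, and C.K. Wong. Rectilinear shortest paths and minimum spanning trees in the presence of rectilinear obstacles. *IEEE Transactions on Computers*, 36:321–331, 1987.
18. H. Zarrabi-Zadeh. Flying over a polyhedral terrain. *Information Processing Letters*, 105, 2008.
19. The fine-grained complexity of bounded-variable first-order queries revisited. arXiv:2612.20017, 2026.
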